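\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
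\DeclareMathOperator{\tr}{tr}

\title[The linear Chern--Hopf--Thurston inequality]{The linear Chern--Hopf--Thurston inequality\\ for Stein coverings and for all Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a smooth quasi-projective variety with a large complex local system. We show that $X$ carries an admissible real variation of mixed Hodge structure whose period map has discrete fibers. This extends a theorem of Deng and Wang in two directions. If the monodromy covering is Stein, for instance if $X$ is affine, then every perverse sheaf on $X$, over any field, has nonnegative Euler characteristic. If $X$ is projective, then the sign inequality holds for Chern classes of every degree. When the local system has integral traces, the result on Euler characteristics holds for varieties with arbitrary singularities.
\end{abstract}
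\maketitle
\tableofcontents

\section{Introduction}
The Chern--Hopf--Thurston conjecture is the inequality $(-1)^n\chi(X)\ge0$ for closed aspherical manifolds of dimension $2n$. For algebraic varieties, Liu--Maxim--Wang \cite{LMW} and Arapura--Wang \cite{AW} suggested allowing an arbitrary perverse sheaf as coefficients, and replacing asphericity by a condition on the fundamental group or by the Stein property of a covering.

A representation $\rho$ of $\pi_1(X)$ is \emph{large} if it has infinite image on the fundamental group of the normalization of every positive-dimensional subvariety. Our starting point is the following result.

\begin{theorem}[Deng--Wang \cite{DW}]\label{thm_DW}
If a projective manifold $X$ has a large linear representation over some field, then $\chi(X,\cP)\ge0$ for every perverse sheaf $\cP$ on $X$.
\end{theorem}

Deng and Wang asked for a quasi-projective version. The inequality is known for semi-abelian varieties \cite{FK}, for moduli spaces of curves and of abelian varieties \cite{AP}, and for Hermitian locally symmetric varieties \cite{AT}.

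Let $\widetilde X^\rho$ denote the covering defined by $\ker\rho$. On an open variety, neither largeness of $\rho$ nor the Stein property of $\widetilde X^\rho$ is sufficient by itself. An abelian surface minus a point has the first property, the affine line has the second, and on both of them $\chi(X,\Q[\dim X])=-1$. Our first theorem says that the two properties together are sufficient.

\begin{theorem}\label{thm_stein}
Let $X$ be a quasi-projective variety with a large representation $\rho:\pi_1(X)\to\GL(r,\C)$. Assume that
\begin{enumerate}
\item $\widetilde X^\rho$ is Stein, or $X$ is projective; and
\item $X$ is smooth, or the traces of $\rho$ are algebraic integers.
\end{enumerate}
Then $\chi(X,\cP)\ge0$ for every perverse sheaf $\cP$ on $X$, with coefficients in any field.
\end{theorem}

No condition is imposed on the local monodromy at infinity, which may be trivial. Since coverings of Stein spaces are Stein, we obtain the following.

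\begin{corollary}
Let $X$ be a smooth quasi-projective variety of dimension $n$. Suppose that $X$ is affine and has a large complex local system, or that the universal cover of $X$ is Stein and $\pi_1(X)$ has a faithful large complex representation. Then $\chi(X,\cP)\ge0$ for every perverse sheaf $\cP$. In particular, $(-1)^n\chi(X)\ge0$.
\end{corollary}

Theorem \ref{thm_DW} is deduced in \cite{DW} from the inequality $(-1)^{\dim Z}\chi(Eu_Z)\ge0$ for all subvarieties $Z\subset X$, where $Eu_Z$ is the local Euler obstruction. That inequality is \emph{false} in the setting of Theorem \ref{thm_stein}, even for smooth affine $X$ (Example \ref{ex}).

Our second theorem strengthens the conclusion in the projective case. Let $c_k(\cP)\in A_k(X)$ be the $k$-dimensional MacPherson Chern class of the stalkwise Euler characteristic of $\cP$, so that $\deg c_0(\cP)=\chi(X,\cP)$.

\begin{theorem}\label{thm_chern}
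Let $X$ be a projective manifold of dimension $n$ with a large complex local system. For every perverse sheaf $\cP$ on $X$, every $k$, and all nef divisors $H_1,\dots,H_k$,
\[
(-1)^k\,c_k(\cP)\cdot H_1\cdots H_k\ge0.
\]
In particular, $(-1)^jc_j(X)\cdot H_1\cdots H_{n-j}\ge0$ for every $j$.
\end{theorem}

In the last inequality, the cases $j=1,2$ are classical, because $K_X$ is nef, and the case $j=n$ is Theorem \ref{thm_DW}. Both of our theorems come from the following structural result.

\begin{theorem}\label{thm_period}
Let $X$ be a normal quasi-projective variety with a large representation $\rho:\pi_1(X)\to\GL(r,\C)$. Assume that $X$ is smooth or that the traces of $\rho$ are algebraic integers. Then $X$ carries an admissible graded-polarizable real variation of mixed Hodge structure whose period map has discrete fibers.
\end{theorem}

Conversely, such a variation is large, by the theorem of the fixed part. So Theorem \ref{thm_period} characterizes the smooth quasi-projective varieties that have a large complex local system.

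\subsection{Sketch of the proof}
Consider the foliation along which all mixed period maps on $X$ are constant. If Theorem \ref{thm_period} fails, this foliation has Zariski dense leaves on some positive-dimensional subvariety $T$. We show that $\rho$ is then finite on $T$.

\textbf{Step (i).} The period images of $T$ are locally homogeneous. This bounds the unipotent radical of the monodromy of every variation on $T$.

\textbf{Step (ii).} Infinitesimal deformations of pure variations are controlled by mixed variations. From Step (i) we deduce that traces on $\pi_1(T)$ stay constant when a local system on $X$ is deformed.

\textbf{Step (iii).} A counting argument with $\ell$-adic companions shows that these traces are algebraic integers. We obtain a pure variation with discrete monodromy on $T$, and density of the leaves forces this monodromy to be finite.

Given Theorem \ref{thm_period}, we pull conormal varieties back by the codifferential of the period map. This writes their Chern classes as positive combinations of Chern classes of nef bundles, and proves Theorem \ref{thm_chern}. For Theorem \ref{thm_stein}, we first embed a finite cover of $X$ in a singular space $Y$ on which a suitable variation has infinite monodromy at infinity. The Stein property ensures that $\cP$ stays perverse under this embedding. We then prove an index inequality on $Y$.

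\subsection{Relation with the Shafarevich conjecture and integrality}
The proofs of the linear Shafarevich conjecture \cite{EKPR,BBT}, and the proof of Theorem \ref{thm_DW}, combine period maps with harmonic maps to Euclidean buildings. Theorem \ref{thm_period} says that period maps alone detect every subvariety. This matters for us because period maps descend to the singular space $Y$, and because their positivity applies to Chern classes of all degrees.

Several ideas are borrowed. The use of variations attached to deformations comes from \cite{EKPR,BBT}. Step (i) is a variant of Gromov's open dense orbit theorem \cite{Gro} and of the Ax--Schanuel theorem of \cite{BCFN}. Step (iii) is a relative form of the counting argument of Esnault--Groechenig \cite{EG}, combined with the construction of arithmetic local systems by Drinfeld \cite{Dri01} and de Jong--Esnault \cite{dJE}. Nef bundles from period maps were applied to this problem in \cite{AW}, and finite direct images of characteristic cycles were applied to it in \cite{DW}.

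Two restrictions remain. Unlike Theorem \ref{thm_DW}, our results do not cover representations $\rho$ in positive characteristic. Also, we cannot remove integrality for singular $X$, because the existence theorem for companions that we use requires smoothness.

\subsection*{Notation and Convention}
\begin{itemize}
\item Varieties are complex and irreducible unless stated otherwise. Subvarieties are closed, and constructibility on varieties is algebraic.
\item A \emph{space} is a connected normal separated algebraic space of finite type over $\C$. A \emph{resolution} of it is a proper birational morphism from a smooth quasi-projective variety.
\item We identify local systems with representations, and put $R(Y,r)=\Hom(\pi_1(Y),\GL(r,\C))$.
\item Compactifications $(\overline X,D)$ are smooth and projective, with simple normal crossing boundary $D=\sum D_i$.
\end{itemize}

\section{Preliminaries}
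\subsection{Constructible functions and characteristic cycles}
We use the conventions of \cite[\S2]{DW}, so that $CC((-1)^{\dim Z}Eu_Z)=T^*_ZX$. A constructible function on an analytic variety is \emph{CC-effective} if it is a nonnegative combination of the functions $(-1)^{\dim Z}Eu_Z$. This is a local property. We need four facts.
\begin{itemize}
\item[(C1)] The stalkwise Euler characteristic of a perverse sheaf is CC-effective. Direct images by finite holomorphic maps preserve CC-effectivity (\cite[Proposition 7.2]{AMSS}, \cite[\S2.2]{DW}).
\item[(C2)] Let $f:M\to M'$ be a proper map of complex manifolds. Then $CC(f_*\psi)$ is obtained from $CC(\psi)$ by refined pullback and proper pushforward along $T^*M\leftarrow f^*T^*M'\to T^*M'$. This is an identity in the top Borel--Moore homology of a conic Lagrangian set, hence an identity of cycles \cite[Th\'eor\`eme 2.2]{Sab}.
\item[(C3)] For a constructible function $\psi$ on $X=\overline X\setminus D$, the number $\chi(X,\psi)$ is the intersection number of the zero section of $T^*\overline X(\log D)$ with the closure of $CC(\psi)$ in that bundle \cite{WZ,MRWW}.
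\item[(C4)] A perverse sheaf on a Stein space has no cohomology in positive degrees (see \cite{MS}).
\end{itemize}
Refined pullbacks are denoted by an upper shriek. For their properties, including compatibility with Borel--Moore homology, see \cite[Chapters 6--8 and 19]{Ful}.

\subsection{Mixed Hodge structures and mixed period maps}\label{sec_hodge}
By a \emph{variation} on a smooth variety we mean an admissible graded-polarizable real variation of mixed Hodge structure with quasi-unipotent local monodromy. We regard its period map $p$ as a map from the universal cover to the flag variety $\Fl$ of a complex fiber. The differential of $p$ is the Higgs field $\theta$, which is algebraic. Variations are stable under pullback, tensor operations and $\gr^W$. We use the following results.
\begin{itemize}
\item[(H1)] The local system $\gr^WV$ is semisimple, and the monodromy invariants of $V$ form a constant subvariation. The connecting maps in the cohomology sequence of an extension of variations are morphisms of mixed Hodge structures \cite{SZ,Sai}.
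\item[(H2)] Suppose that the local monodromy is unipotent. The Hodge filtration extends by subbundles to the canonical extension $\overline V$, compatibly with pullback. At each boundary point, the monodromy logarithms $N_i$ are morphisms of type $(-1,-1)$ of the limit mixed Hodge structure \cite{Kas}. By strictness, $\sum a_iN_i\ne0$ implies $\sum a_i\Res_{D_i}\theta\ne0$ at that point.
\item[(H3)] In the situation of (H2), a subbundle of $\gr_F\overline V$ killed by $\theta$ has nef dual. For pure variations see \cite{Zuo} and \cite[Theorem 1.2]{Bru}. In general, $\gr_F\overline V$ is an iterated extension of the Higgs bundles of pure variations. It is therefore semistable with vanishing Chern classes, and the statement for such logarithmic Higgs bundles is in \cite{Lan}.
\item[(H4)] If a pure variation has discrete torsion-free monodromy group $\Gamma$, its period map to $\Gamma\backslash\mathcal D$ extends to a proper map on a Zariski open subset of $\overline X$ \cite[\S9]{Gri}. In particular, its fibers are algebraic.
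\end{itemize}

A \emph{variation on a space} $Y$ is a real local system on $Y$ together with the structure of a variation on its pullback to a resolution. By (H1), the period map is constant on the fibers of the resolution. Since $Y$ is normal, it descends to a holomorphic map on the universal cover of $Y$. The restriction to a smooth open part of any subvariety of $Y$ is admissible, because this can be checked on a generically finite cover.

We call a variation \emph{quasi-finite} if its period map has discrete fibers. Equivalently, the period map is generically immersive on every subvariety. Indeed, a positive-dimensional germ in a fiber prevents generic immersivity on its Zariski closure.

\subsection{Results from the linear Shafarevich conjecture}
Let $X$ be a resolution of a space $Y$, with compactification $(\overline X,D)$. A local system on $Y$ is \emph{nonextendable} if it has monodromy of infinite order on every punctured holomorphic disc in $X$ whose center lies in $D$. This is independent of the choices and is preserved by proper pullback.

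\begin{theorem}[{\cite[Theorem 1.3]{BBT}}]\label{thm_sh}
Let $\rho$ be a complex local system on a space $X$. After replacing $X$ by a finite \'etale cover, there is a dominant morphism $s:X\to Y$ to a space, with $\C(Y)$ algebraically closed in $\C(X)$, such that $\rho$ is the pullback of a large nonextendable local system on $Y$. If $\rho$ is nonextendable, then $s$ is proper.
\end{theorem}

If $\rho$ is large on a dense Zariski open subset of $X$, then $s$ is quasi-finite and birational on that subset. It is then an open embedding there, by Zariski's main theorem.

\begin{theorem}[{\cite[Theorem 1.8 and Corollary 1.9]{BBT}}]\label{thm_BBT}
Let $Y$ be a space. Every irreducible component of $R(Y,r)$ contains a point $\rho_0$ which is a direct summand of the complexification of a pure variation. Every deformation of $\rho_0$ over an Artinian $\C$-algebra, regarded as a complex local system, is a subquotient of the complexification of a variation on $Y$.
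\end{theorem}

The statements in \cite{BBT} concern complex variations. We have added their conjugates to obtain real ones.

\section{Integrality of rigid restrictions}
This section proves the arithmetic statement needed in the smooth case.

\begin{proposition}\label{prop_integral}
Let $g:T\to X$ be a morphism of smooth quasi-projective varieties. Suppose that, for every $r$ and every $\gamma\in\pi_1(T)$, the function $\rho\mapsto\tr\rho(g_*\gamma)$ is locally constant on $R(X,r)$. Then its values are algebraic integers.
\end{proposition}

By the Lefschetz theorem we may assume that $T$ is a curve. Spread out $g$, together with compactifications of $T$ and $X$, over an integral scheme $S$ that is smooth and of finite type over $\Z$. For a closed point $s\in S$ of characteristic $p$, we use three results.
\begin{itemize}
\item[(A1)] Grothendieck's specialization map $\pi_1^{\text{\'et}}(X)\to\pi_1^{\rm tame}(X_{\bar s})$ is surjective, and is an isomorphism on maximal prime-to-$p$ quotients. The same holds for $T$, compatibly with $g$.
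\item[(A2)] Let $\bar\rho$ be an absolutely irreducible rank $r$ representation of the prime-to-$p$ fundamental group of $X_{\bar s}$, with $(\det\bar\rho)^\delta=1$, over a finite field $k$ of characteristic $\ell\nmid2pr\delta$. Suppose that Frobenius fixes its class. In the universal deformation space of $\bar\rho$ with $\det^\delta=1$, the fixed subscheme of Frobenius is finite over $W(k)$. This follows from de Jong's conjecture \cite{dJ}, proved by Gaitsgory \cite{Gai}; see \cite{Dri01,dJE}.
\item[(A3)] An irreducible lisse $\overline\Q_\ell$-sheaf on $X_s$ with determinant of finite order is pure of weight $0$. For $\ell'\ne p$ and an isomorphism $\overline\Q_\ell\cong\overline\Q_{\ell'}$, it has an $\ell'$-adic \emph{companion}, that is, a lisse sheaf with the same Frobenius characteristic polynomials \cite{Laf,Del12,Dri12}. Companions of tame sheaves are tame \cite[\S4]{EG}.
\end{itemize}

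\begin{proof}[Proof of Proposition \ref{prop_integral}]
Write $t_\rho$ for the function $\gamma\mapsto\tr\rho(g_*\gamma)$. Fix $r$ and put $\mathcal T=\{t_\rho\mid\rho\in R(X,r)\}$. This set is finite and stable under $\mathrm{Aut}(\C)$, so its elements take algebraic values. Fix a prime $\ell'$ and an isomorphism $\C\cong\overline\Q_{\ell'}$. It suffices to show that all elements of $\mathcal T$ take values in $\overline\Z_{\ell'}$.

\emph{Step 1: each element of $\mathcal T$ comes from a pure sheaf over a finite field.}
The identity component of $R(X,1)$ is divisible and has finite index. We can therefore make any determinant of finite order by twisting with a character in this component, and the twist does not change $t_\rho$. Hence there are finitely many irreducible representations $\rho_i$, with $(\det\rho_i)^\delta=1$ for a common $\delta$, whose direct sums realize all of $\mathcal T$.

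We now follow \cite{Dri01,dJE}. Let $M$ be the moduli scheme of absolutely irreducible representations of $\pi_1(X)$ of rank at most $r$ with $\det^\delta=1$. We take it over the ring of integers $\cO$ of a number field over which all components of $M_\C$ are defined. Choose open subschemes $M_i\subset M_{\rm red}$, smooth over $\cO$, such that $M_{i,\C}$ is dense in a component containing $\rho_i$. Choose a large prime $\ell$ and an isomorphism $\C\cong\overline\Q_\ell$. Then $M_i$ has a closed point $\bar\rho_i$ over the induced place of $\cO$. Let $k_i$ be its residue field. The completed local ring $R_i$ of $M$ at this point is the deformation ring of $\bar\rho_i$, and
\[
(R_i)_{\rm red}\cong W(k_i)[[x_1,\dots,x_{d_i}]].
\]

Choose $s$ of characteristic $p$ prime to $\ell\ell'\prod_i|\GL(r,k_i)|$. All deformations of the $\bar\rho_i$ factor through the prime-to-$p$ fundamental group. By (A1), after a finite extension of the residue field of $s$, Frobenius acts on each $R_i$. Its fixed locus in $\operatorname{Spec}(R_i)_{\rm red}$ is cut out by $d_i$ elements of the maximal ideal, so it has dimension at least one. By (A2), it has a $\overline\Q_\ell$-point.

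This point is an irreducible representation whose class is fixed by Frobenius. It extends to a Weil sheaf, and after a constant twist to a tame lisse sheaf on $X_s$ with determinant of finite order \cite[1.3.14]{Del80}. It lies in $M_i$, so its trace function on $\pi_1(T)$ is $t_{\rho_i}$. Taking direct sums, we obtain for each $t\in\mathcal T$ a tame lisse sheaf $\cF_t$ on $X_s$, of rank $r$ and pure of weight $0$, with trace function $t$.

\emph{Step 2: counting.}
Let $\cF'_t$ be the $\ell'$-adic companion of $\cF_t$. By (A1), it gives a representation $\pi_1(X)\to\GL(r,\overline\Z_{\ell'})$. The trace function $t'$ of this representation is an $\ell'$-integral element of $\mathcal T$. Since $\mathcal T$ is finite, it is enough to show that $t\mapsto t'$ is injective.

Pure sheaves on the curve $T_s$ are geometrically semisimple \cite{Del80}. For two such sheaves $\mathcal G_1,\mathcal G_2$ of weight $0$, let $h_{ij}$ be the dimension of $\Hom(\mathcal G_i,\mathcal G_j)$ on $T_{\bar s}$. The sheaves are geometrically isomorphic exactly when $h_{11}+h_{22}=2h_{12}$. Moreover, $h_{ij}$ is the number of weight $2$ poles of the $L$-function of $\mathcal G_i^\vee\otimes\mathcal G_j$, counted with multiplicity, because only $H^2_c$ contributes in weight $2$. Thus $h_{ij}$ is unchanged on passing to companions.

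If $t_1'=t_2'$, then $g^*\cF'_{t_1}$ and $g^*\cF'_{t_2}$ are geometrically isomorphic, by (A1) and semisimplicity. So are $g^*\cF_{t_1}$ and $g^*\cF_{t_2}$, and therefore $t_1=t_2$.
\end{proof}

\section{Period maps with discrete fibers}
In this section we prove Theorem \ref{thm_period}, together with a version on a partial compactification.

\subsection{Variations with dense leaves}
\begin{definition}
A variation on a smooth quasi-projective variety $T$ \emph{has dense leaves} if the following holds. Let $T'\to T$ be an \'etale morphism from a variety, not necessarily finite. Let $a$ be a holomorphic map from $T'$ to a complex manifold, with algebraic fibers. If $da$ vanishes on $\ker\theta$ at general points, then $a$ is constant.
\end{definition}

\begin{lemma}\label{lem_minimal}
Let $V$ be a variation on a space $Y$ with resolution $X$. If $V$ is not quasi-finite, there is a morphism $T\to X$ from a smooth variety of positive dimension such that $T\to Y$ is quasi-finite and $V|_T$ has dense leaves.
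\end{lemma}
\begin{proof}
Take a subvariety $Z\subset Y$ of minimal dimension on which the period map is not generically immersive. Choose $T\to X$ such that $T$ is \'etale over $Z_{\rm reg}$. Then $\ker\theta\ne0$ at every point of $T$. Suppose that $a$ as in the definition is not constant. Near a general point, its fiber is smooth and its tangent spaces contain $\ker\theta$. The image in $Z$ of this component of the fiber contradicts minimality.
\end{proof}

For a local system $V$ on $T$, let $G_V$ denote the complex Zariski closure of its monodromy group.

\begin{proposition}\label{prop_bound}
If a variation $V$ on $T$ has dense leaves, then the unipotent radical $U$ of $G_V$ has dimension at most $2\dim T$.
\end{proposition}
\begin{proof}
Shrinking $T$ does not change $G_V$, so assume that the period map $p:\widetilde T\to\Fl$ has constant rank $s$. For $y\in\widetilde T$, the image of a small neighborhood of $y$ is a germ $\Sigma_y$ of an $s$-dimensional submanifold. Let $\GL$ be the general linear group acting on $\Fl$. We view its Lie algebra as a space of vector fields on $\Fl$.

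\emph{Step 1: the period image is locally homogeneous.}
Let $J^k$ be the variety of $k$-jets of $s$-dimensional submanifolds of $\Fl$. The jets of the $\Sigma_y$ define a $\GL$-equivariant map from the frame bundle of $V\otimes\cO_T$ to $J^k$. This map is algebraic, because the connection and the Hodge filtration are algebraic.

A $\GL$-invariant rational function on the closure of its image gives a rational function on $T$ whose differential kills $\ker\theta$. Such a function is constant. By Rosenlicht's theorem, the closure of the image has a dense orbit. So for very general $y$ and for every $k$, the $k$-jets of $\Sigma_y$ at points near $x=p(y)$ lie in one $\GL$-orbit.

Let $\fh_k\subset\operatorname{Lie}\GL$ consist of the fields whose normal component along $\Sigma_y$ has zero $k$-jet at $x$. Differentiating the preceding statement shows that evaluation $\fh_k\to T_x\Sigma_y$ is surjective. The $\fh_k$ decrease, so they stabilize to the Lie algebra $\fh$ of fields tangent to $\Sigma_y$.

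By analytic continuation, $\fh$ is the algebra of fields tangent to all the $\Sigma_{y'}$. Hence it is normalized by the monodromy. It spans their tangent spaces off a proper $\pi_1(T)$-invariant analytic subset of $\widetilde T$. The complement of this subset is connected, so it maps into one orbit $Hx$, where $H$ is the connected Lie group with Lie algebra $\fh$. Thus $Hx$ has dimension $s$ and is stable under the monodromy.

\emph{Step 2: $\dim Ux\le s$.}
Let $\overline H$ be the Zariski closure of $H$, and let $B$ be its derived group. Then $\operatorname{Lie}B=[\fh,\fh]$, so $B\subset H$. The orbit $\overline Hx$ is algebraic and stable under the monodromy. It is therefore stable under $G_V$, and contains $Ux$. Consider the morphism
\[
\overline Hx\longrightarrow\overline H/(B\cdot\mathrm{Stab}_{\overline H}(x))\cong\Ga^b\times\mathbb G_m^c,
\]
whose fibers are the $B$-orbits. Since $U$ is an affine space, $Ux$ maps to a point of $\mathbb G_m^c$. Hence $\dim Ux\le\dim Bx+b$. On the other hand, the image of $H$ in $\Ga^b$ is a Zariski dense linear subspace, so it is all of $\Ga^b$. Hence $s=\dim Hx\ge\dim Bx+b$.

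\emph{Step 3.}
The Lie algebra $\fu$ of $U$ is defined over $\mathbb R$. It lies in $W_{-1}\End V$, because $\gr^WV$ is semisimple. In a mixed Hodge structure of negative weights we have $F^0\cap\overline{F^0}=0$. So the stabilizer $\fu\cap F^0$ of $x$ has dimension at most $\frac12\dim\fu$, and $\dim U\le2\dim Ux\le2s$.
\end{proof}

\subsection{Finiteness of the monodromy}
Fix a space $Y$ and a resolution $X$, with $X=Y$ if $Y$ is smooth and quasi-projective. For each variation $V$ on $Y$, the set $\ker\theta_V\subset TX$ is Zariski closed, and direct sums give intersections. By Noetherianity, there is a variation whose kernel is contained in that of every other. We call such a variation \emph{maximal}.

\begin{proposition}\label{prop_finite}
Let $T\to X$ be a morphism from a smooth quasi-projective variety on which a maximal variation has dense leaves. Let $\rho$ be a complex local system on $Y$. If $Y$ is smooth and quasi-projective, or if the traces of $\rho$ are algebraic integers, then $\rho|_T$ has finite monodromy.
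\end{proposition}
\begin{proof}
By maximality, every variation on $Y$ has dense leaves on $T$ and on its finite \'etale covers. Put $\pi=\pi_1(T)$. For a local system $\sigma$ on $Y$, write $G_\sigma$ for $G_{\sigma|_T}$.

Let $\mathcal H'\subset H^1(T,\C)=\Hom(\pi,\C)$ consist of the homomorphisms that factor through an algebraic homomorphism $G_\sigma\to\Ga$ for some complex local system $\sigma$ on $Y$. Define $\mathcal H\subset\mathcal H'$ in the same way, using only variations. Both are linear subspaces. The space $\mathcal H'$ is stable under $\mathrm{Aut}(\C)$, so it is defined over $\Q$. Membership in either space can be tested on a subgroup of finite index in $\pi$, because $\Ga$ has no nontrivial finite subgroup.

\emph{Step 1: deformations have a finite-dimensional monodromy group.}
Let $\sigma\in R(Y,r)$. Choose $\rho_0$ as in Theorem \ref{thm_BBT} in an irreducible component containing $\sigma$. Choose a smooth connected curve $C\to R(Y,r)$ passing through both points. A local parameter $t$ at a point over $\rho_0$ gives a representation $\rho_t$ with values in $\GL(r,\C[[t]])$.

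Let $G_k$ be the Zariski closure of $\rho_t(\pi)$ in the complex algebraic group $\GL(r,\C[t]/t^k)$. By Theorem \ref{thm_BBT}, it is a quotient of $G_V$ for some variation $V$. By Proposition \ref{prop_bound}, its unipotent radical has dimension at most $2\dim T$. The surjections $G_{k+1}\to G_k$ have unipotent kernels, so they are eventually isomorphisms. Thus $\rho_t|_\pi$ factors through the stable group $G$.

In Steps 1 and 2 we replace $\pi$ by a subgroup of finite index, so that $G$ is connected. Write a Levi decomposition $G=L\ltimes U$, and let $\fg$ and $\fu$ be the Lie algebras of $G$ and $U$. Since $L$ is reductive, we may conjugate $\rho_t$ so that $L$ acts by constant matrices.

Over a finite extension $\C((t^{1/m}))$, consider the absolutely simple subquotients of the representation of $\fg$. By Lie's theorem, $\fu$ acts on them by scalars $\lambda_j$, which vanish on $[\fg,\fu]$. The $\lambda_j$ take values in $t^{1/m}\C[[t^{1/m}]]$, because $\fu$ acts nilpotently modulo $t$. Their coefficients define homomorphisms $G\to\Ga$, and these span a subspace $\mathcal H_1\subset\mathcal H$. For $\gamma\in\pi$,
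\begin{equation}\label{eq_eigen}
\text{the eigenvalues of $\rho_t(\gamma)$ on the $j$-th subquotient lie in }\C^*\cdot e^{\lambda_j(\gamma)}.
\end{equation}

\emph{Step 2: $\mathcal H=\mathcal H'$.}
Let $\gamma_i$ be finitely many generators of $\pi$. By \eqref{eq_eigen}, the $f_{ij}=e^{\lambda_j(\gamma_i)}$ are rational functions on a complete curve covering $C$. A class $\sum a_i\gamma_i\in H_1(\pi,\C)$ is killed by $\mathcal H_1$ exactly when $\sum_ia_i\,d\log f_{ij}=0$ for all $j$. This is equivalent to $\sum_ia_i\operatorname{div}f_{ij}=0$ for all $j$, which is a system of integral linear equations. Hence $\mathcal H_1$ is defined over $\Q$. If $\pi^0\subset\pi$ is its common kernel, then $\mathcal H_1=\Hom(\pi/\pi^0,\C)$.

The common kernel of $\mathcal H_1$ in $G$ has the form $L\ltimes U^0$, and $\operatorname{Lie}U^0$ acts by nilpotent matrices over $\C[[t]]$. Their exponentials are polynomials of degree less than $r$. So the Taylor coefficients of the entries of $\rho_t$ span a finite-dimensional space of regular functions on $L\ltimes U^0$.

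Any linear relation among the values of these functions at finitely many elements of $\pi^0$ persists along the curve $C$. Therefore the entries of $\sigma|_{\pi^0}$ are restrictions of functions in the same space. In particular, $\sigma|_{\pi^0}$ extends to an algebraic representation of the Zariski closure $G^0$ of the image of $\pi^0$ in $G$.

Let $c\in\mathcal H'$ come from $G_\sigma$. Then $c|_{\pi^0}$ extends to a homomorphism $G^0\to\Ga$. It kills $[G,G]\subset G^0$, in which $[\pi,\pi]$ is dense. Additive characters of a closed subgroup of the commutative affine group $G/[G,G]$ extend to the whole group. So there is $c_1\in\mathcal H$ that agrees with $c$ on $\pi^0$. Then $c-c_1\in\mathcal H_1$, and $c\in\mathcal H$.

\emph{Step 3: $\mathcal H=0$.}
For $c\in\mathcal H$, let $E_c$ be the representation $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ of $\pi$. Since variations are stable under tensor operations, $E_c$ is a subquotient $E'/K$ of $V'_\C|_T$ for some variation $V'$ on $Y$. Put $k=\dim K$. Then $E_c\otimes\det K$ embeds in $\bigwedge^{k+1}V'_\C|_T$, and $\det K$ is a summand of the semisimple local system $\gr^W\bigwedge^kV'_\C|_T$. Hence there is a variation $V$ on $Y$ such that $E_c\subset V_\C|_T$ for all $c$ in a basis of $\mathcal H$.

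Let $V_1\subset V|_T$ be the invariants, and let $V_2/V_1$ be the invariants of $(V|_T)/V_1$. By (H1), both are constant variations. Put $Q=\Hom(V_2/V_1,V_1)_\C$. The monodromy of $V_2$ is a homomorphism $\pi\to Q$. Its transpose $\delta:Q^\vee\to H^1(T,\C)$ has image $\mathcal H$, and it is a morphism of mixed Hodge structures by (H1). Together with Step 2, this shows that $\mathcal H$ is a rational mixed Hodge substructure. It therefore defines a quotient $A$ of the quasi-Albanese variety, and a morphism $a:T\to A$ with $a^*H^1(A,\C)=\mathcal H$. The invariant forms on $A$ pull back to the logarithmic forms in $F^1\mathcal H=\delta(F^1Q^\vee)$.

The period map of $V_2$ is a map $\Phi:\widetilde T\to Q/F^0Q$, equivariant for the action of $\pi$ by translations. For $\lambda\in F^1Q^\vee=(Q/F^0Q)^\vee$, the form $d(\lambda\circ\Phi)$ descends to $T$. It is logarithmic by admissibility, has class $\pm\delta(\lambda)$, and vanishes on $\ker\theta_V$. So $da$ vanishes on $\ker\theta_V$. Since the leaves are dense, $a$ is constant and $\mathcal H=0$.

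\emph{Step 4: conclusion.}
Step 3 applies to all finite \'etale covers of $T$. Thus all $\lambda_j$ vanish. By \eqref{eq_eigen}, applied to a power of $\gamma$, the eigenvalues of $\rho_t(\gamma)$ are constant for every $\gamma\in\pi_1(T)$. So traces on $\pi_1(T)$ are locally constant on every $R(Y,r)$. The traces of $\rho|_T$ are algebraic integers, either by assumption or by Proposition \ref{prop_integral}.

The character of $\rho|_T$ has finitely many Galois conjugates. By Theorem \ref{thm_BBT}, each of them is the character of a complex pure variation on $Y$. Let $V_0$ be the sum of these variations and their complex conjugates. It is a real variation, semisimple on $T$, with integer traces on $\pi_1(T)$. The trace form is nondegenerate on the algebra spanned by its monodromy group, so this group is discrete.

After a finite \'etale cover of $T$, the group is also torsion-free. By (H4) and density of the leaves, the period map of $V_0|_T$ is constant. Its monodromy group is then discrete and relatively compact, hence trivial. It follows that $\rho|_T$ is unipotent. If it were nontrivial, $G_\rho$ would have a nonzero additive character, contrary to $\mathcal H'=0$.
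\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_period}]
Take a maximal variation. If it is not quasi-finite, Lemma \ref{lem_minimal} and Proposition \ref{prop_finite} contradict the largeness of $\rho$.
\end{proof}

\subsection{A partial compactification}
\begin{lemma}\label{lem_nonext}
If a space $Y$ has a nonextendable complex local system $\rho$, then it has a nonextendable maximal variation.
\end{lemma}
\begin{proof}
Up to conjugacy, all loops at infinity lie in finitely many local fundamental groups $\Z^I$, one for each stratum of $(\overline X,D)$. For a variation $V$, the elements of $\Z^I$ whose monodromy has finite order form a saturated subgroup. Taking direct sums, choose a maximal $V$ for which all these subgroups are as small as possible.

Suppose that a loop at infinity $\gamma$ has finite order on $V$. Then it has finite order on every variation. Join $\rho$ to a point $\rho_0$ by a curve, as in Step 1 above. By Theorem \ref{thm_BBT}, $\rho_t(\gamma)$ has finite order modulo every $t^k$. This order equals the order $m$ of $\rho_0(\gamma)$, because the kernel of reduction modulo $t$ is torsion-free. So $\gamma^m$ acts trivially along the whole curve, which contradicts the assumption on $\rho$.
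\end{proof}

\begin{proposition}\label{prop_completion}
Let $X$ and $\rho$ be as in Theorem \ref{thm_period}. A finite \'etale cover of $X$ admits an open embedding in a space $Y$ to which $\rho$ extends, and which carries a nonextendable quasi-finite variation.
\end{proposition}
\begin{proof}
By Theorem \ref{thm_sh}, we may assume that $X$ is open in a space $Y_1$ on which $\rho$ is large and nonextendable. If the traces of $\rho$ are integral, take $Y=Y_1$ and the variation given by Lemma \ref{lem_nonext}. It is quasi-finite by Lemma \ref{lem_minimal} and Proposition \ref{prop_finite}.

If $X$ is smooth, choose a resolution $X^+\to Y_1$ that is an isomorphism over $X$. Let $V$ be a nonextendable maximal variation on the smooth variety $X^+$. Apply Theorem \ref{thm_sh} to $\rho\oplus V_\C$. We obtain a finite \'etale cover $X^{++}\to X^+$ and a proper morphism $X^{++}\to Y$ that is an open embedding on the preimage of $X$. In particular, $X^{++}$ is a resolution of $Y$.

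Both $\rho$ and $V$ descend to $Y$, and their sum is large there. If $V$ were not quasi-finite on $Y$, Lemma \ref{lem_minimal} would give a morphism $T\to X^{++}$ with dense leaves. Proposition \ref{prop_finite}, applied to $T\to X^+$ and $\rho\oplus V_\C$, would then contradict largeness.
\end{proof}

\section{Mixed period maps and positivity}
In this section we prove Theorems \ref{thm_chern} and \ref{thm_stein}.

\subsection{Positivity of Chern classes}\label{sec_chern}
Let $V$ be a variation with unipotent local monodromy on $\overline X\setminus D$. Put
\[
\E=(\End\overline V/F^0)^\vee,\qquad e=\operatorname{rank}\E=\dim\Fl.
\]
Off the boundary, $\E$ is locally $p^*T^*\Fl$. The transpose of $\theta$ is a bundle map $v:\E\to T^*\overline X(\log D)$. By (H2), the formation of $\E$ commutes with pullback.

Let $T$ be a variety on which the period map is generically immersive. Choose a compactification $\overline T$ of a smooth open subset such that the generic image of $\theta$ extends to a subbundle $A_T\subset\gr_F^{-1}\End\overline V\subset\E^\vee$. It has rank $\dim T$. Since $\theta\wedge\theta=0$, it is killed by the Higgs field of $\End V$. By (H3),
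\begin{equation}\label{eq_nef}
N_T:=A_T^\vee=\E/A_T^\perp\quad\text{is nef}.
\end{equation}
The total space of $A_T^\perp$ has dimension $e$. Chern classes of a nef bundle have nonnegative degree on every subvariety of the appropriate dimension \cite[Theorem 8.2.1]{Laz}. By continuity, they also pair nonnegatively with products of nef divisors.

We will use the following form of isotropy. If $\Lambda\subset T^*X$ is a conic Lagrangian set and $B\subset X$ is a subvariety, then
\begin{equation}\label{eq_isotropic}
\text{every covector in $\Lambda_x$ vanishes on $T_xB$, for general $x\in B$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_chern}]
Let $V$ be given by Theorem \ref{thm_period}. Let $Z\subset X$ be a subvariety and put $\Lambda=T^*_ZX$.

Every component $C$ of $v^{-1}\Lambda$ has dimension at least $e$, because $\Lambda$ has codimension $n$ in the smooth variety $T^*X$. Let $T\subset X$ be the image of $C$. By \eqref{eq_isotropic}, $C$ is generically contained in $A_T^\perp$, which has dimension $e$. So $C$ is the birational image of $A_T^\perp$, and we denote it by $C_T$. The preimage has the expected dimension, and hence
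\[
v^![\Lambda]=\sum_Tm_T[C_T],\qquad m_T>0.
\]

Pull this identity back to $X\times\mathbb P^k$, and twist both bundles and all cones by $\cO_{\mathbb P^k}(1)$. Then intersect with the zero section and push forward to $X$. The cone $C_T$ contributes the pushforward of $c_{\dim T}(N_T\boxtimes\cO(1))$, which is the pushforward of $c_{\dim T-k}(N_T)$ from $\overline T$. In the same way, $\Lambda$ is the birational image of a subbundle of $T^*X$ on the Nash blowup of $Z$, and the quotient is the dual Nash bundle. So $\Lambda$ contributes the signed Chern--Mather class of $Z$. We obtain
\[
(-1)^{\dim Z-k}c_k(Eu_Z)=\sum_Tm_T\,(\overline T\to X)_*\big(c_{\dim T-k}(N_T)\cap[\overline T]\big).
\]
By \eqref{eq_nef}, the right side pairs nonnegatively with $H_1\cdots H_k$. The theorem now follows from (C1). Its last assertion is the case $\cP=\Q[n]$.
\end{proof}

\subsection{An index inequality on singular spaces}
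\begin{theorem}\label{thm_index}
Let $Y$ be a space with a nonextendable quasi-finite variation $V$. Then $\chi(Y,\varphi)\ge0$ for every CC-effective constructible function $\varphi$ on $Y$.
\end{theorem}
\begin{proof}
After a finite \'etale cover, the monodromy group is neat, so all local monodromies are unipotent. Let $\mu:X\to Y$ be a resolution, with compactification $(\overline X,D)$.

Every subvariety of $Y$ is the image of a subvariety of $X$ of the same dimension. By induction on the support, there is a $\Q$-valued constructible function $\psi$ on $X$ with $\mu_*\psi=\varphi$. It need not be CC-effective. Let $\overline\Lambda$ be the closure of $CC(\psi)$ in $T^*\overline X(\log D)$. Represent $v^![\overline\Lambda]$ by a cycle $\sum_jn_j[C_j]$, where $n_j\in\Q$ and the $C_j$ are $e$-dimensional subvarieties of $v^{-1}|\overline\Lambda|$. Writing $0$ for the zero section of $\E$, we have by (C3)
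\begin{equation}\label{eq_sum}
\chi(Y,\varphi)=\chi(X,\psi)=\sum_jn_j\,C_j\cdot0.
\end{equation}

\emph{Step 1: the $C_j$ that lie over $D$ contribute zero.}
Take a resolution of singularities $M\to|\overline\Lambda|$ on which the preimage of $D$ has normal crossings. The tautological logarithmic one-form pulls back to zero on $M$, because $CC(\psi)$ is conic and Lagrangian. Its residue along a boundary component $E\subset M$ is the function $\xi\mapsto\sum_ia_i\Res_{D_i}\xi$, where $a_i\ge0$ is the multiplicity of $E$ in the pullback of $D_i$. So this function vanishes on the image of $E$.

These finitely many closed images cover the part of $|\overline\Lambda|$ over $D$. If $C_j$ lies over $D$, there is therefore a nonzero vector $(a_i)$ of nonnegative integers such that $C_j$ lies over $D_a=\bigcap_{a_i>0}D_i$ and is contained in the kernel of
\[
\sum_ia_i\Res_{D_i}\theta:\ \E|_{D_a}\longrightarrow\cO_{D_a}.
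\]
Near any point of $D_a$, the operator $\sum a_iN_i$ is the logarithm of the monodromy of a loop at infinity. It is nonzero because $V$ is nonextendable. By (H2), the displayed map is surjective at every point. Thus $C_j$ lies in a subbundle with trivial quotient line bundle, and $C_j\cdot0=0$.

\emph{Step 2: the other terms.}
For each remaining $j$, let $B_j\subset\overline X$ be the closure of the image of $C_j$, and put $T_j=\mu(B_j\cap X)$. Choose a smooth projective birational model of $B_j$ that maps to $\overline T_j$. By (H2), the pullbacks of $\E$ to this model from $\overline X$ and from $\overline T_j$ agree.

By \eqref{eq_isotropic}, the strict transform of $C_j$ maps properly into $A_{T_j}^\perp$. Both have dimension $e$. Let $d_j$ be the degree of this map, with $d_j=0$ if it is not dominant. The projection formula turns \eqref{eq_sum} into
\begin{equation}\label{eq_index}
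\chi(Y,\varphi)=\sum_Tm_T\int_{\overline T}c_{\dim T}(N_T),\qquad m_T=\sum_{j:\,T_j=T}n_jd_j.
\end{equation}
The integrals are nonnegative by \eqref{eq_nef}.

\emph{Step 3: $m_T\ge0$.}
Let $y$ be a general point of $T$. Since $V$ is quasi-finite, the period map restricts to a finite map $p:U\to U'$ between small neighborhoods of $y$ in $Y$ and of $p(y)$ in $\Fl$. We may assume that $p$ embeds $T\cap U$, and that $U$ meets only those $T_j$ which contain $T$.

Apply (C2) to the proper map $p\circ\mu:\mu^{-1}(U)\to U'$. It shows that $CC(p_*(\varphi|_U))$ is the pushforward of $\sum n_j[C_j]|_{\mu^{-1}(U)}$ to $T^*U'$. If $d_j=0$, then $C_j$ pushes forward to zero. If $T_j\supsetneq T$, it pushes forward to a combination of conormal varieties of sets of dimension $\dim T_j>\dim T$. If $T_j=T$, it pushes forward to $d_jT^*_{p(T\cap U)}U'$.

Thus $m_T$ is the multiplicity of $T^*_{p(T\cap U)}U'$ in $CC(p_*(\varphi|_U))$. It is nonnegative by (C1), and \eqref{eq_index} gives the theorem.
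\end{proof}

\subsection{Proof of Theorem \ref{thm_stein}}
Suppose first that the traces of $\rho$ are integral. By additivity, we may assume that $\cP$ is simple. It is then the direct image of a perverse sheaf on the normalization of its support. All the hypotheses pass to this normalization. So in both cases of the theorem we may assume that $X$ is normal.

A finite \'etale cover preserves the hypotheses and multiplies $\chi(X,\cP)$ by its degree. We may therefore assume that there is an open embedding $j:X\to Y$ as in Proposition \ref{prop_completion}.

We claim that $Rj_*\cP$ is perverse. If $X$ is projective, then $X=Y$ and there is nothing to prove. Otherwise, let $B\subset Y$ be a small Stein open set on which $\rho$ is trivial, and lift it to $\widetilde B\subset\widetilde Y^\rho$. Then $B\cap X\cong\widetilde B\cap\widetilde X^\rho$ is an intersection of two Stein open sets, so it is Stein.

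Take a Whitney stratification of $Y$ adapted to $X$ and $\cP$. Let $B'\subset B$ be a small Stein normal slice at a point $y$ of a stratum of dimension $d$. Then $(Rj_*\cP)_y=R\Gamma(B'\cap X,\cP)$, and $\cP[-d]$ is perverse on the Stein space $B'\cap X$. By (C4), this stalk has no cohomology in degrees greater than $-d$. This is the support condition. The cosupport condition holds for every open embedding, and the claim follows.

Let $\varphi$ be the stalkwise Euler characteristic of $Rj_*\cP$. It is CC-effective by (C1). Theorem \ref{thm_index} gives
\[
\chi(X,\cP)=\chi(Y,Rj_*\cP)=\chi(Y,\varphi)\ge0.
\]
This completes the proof. \qed

\medskip
The last example shows that perversity is needed in Theorem \ref{thm_stein}: effectivity of the characteristic cycle on $X$ is not enough.

\begin{example}\label{ex}
Let $G=(\C^*)^2$, with coordinates $x,y$, and put $f=(y-2)^2+x-1$. Consider
\[
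Z_1=\{z^2=f^3\}\subset G\times\C,\qquad \Gamma=\{x=1,\ z=(y-2)^3\},\qquad Z=Z_1\setminus\Gamma.
\]
The normalization of $Z$ is the complement of a curve in the smooth affine surface $w^2=f$. So $Z$ is affine, by Chevalley's theorem.

Along $f=0$, the surface $Z_1$ is locally the product of a cus and a line. Hence $Eu_{Z_1}$ equals $2$ there and $1$ elsewhere. Its direct image on $G$ is the constant $2$, so $\chi(Eu_{Z_1})=0$. The curve $\Gamma\cong\C^*$ meets $f=0$ in one point. Therefore
\[
(-1)^{\dim Z}\chi(Eu_Z)=0-(\chi(\C^*)+1)=-1.
\]

Embed $Z$ over $G$ as a closed subvariety of $G\times\C^N$. Let $g_i$ generate its ideal, and let $u_k$ be the coordinates of $\C^N$. Let $X\supset Z$ be the smooth affine open set where all $1+g_i$ and $1+g_iu_k$ are nonzero. These functions, together with $x$ and $y$, define a quasi-finite morphism from $X$ to a torus. A faithful character of the fundamental group of that torus pulls back to a large local system on $X$.

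Thus every perverse sheaf on $X$ has nonnegative Euler characteristic, although the CC-effective function $Eu_Z$ has Euler characteristic $-1$.
\end{example}

\end{document}
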